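\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\par\medskip\noindent\hangindent=2.5em
  \makebox[2.5em][l]{(#1)}{\sl #2}\par\medskip}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Three-coloring graphs with locally at most three triangles:\\
always possible on the sphere,\\ NP-complete on every other surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider embedded graphs that have no separating $4$-cycle and in which every
ball of radius $d$ meets at most three triangles. We prove that if $d$ is large
enough, then all such graphs in the sphere are $3$-colorable. In contrast, for
every $d$ and every other fixed surface, testing their $3$-colorability is
NP-complete. The same contrast holds for extending a precoloring of far apart
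vertices in a triangle-free graph. Thus a condition that guarantees
colorability in the plane need not make coloring tractable on any other surface.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and, unless stated otherwise, simple. Surfaces
are compact, connected and without boundary.

Testing $3$-colorability is NP-complete already for planar graphs~\cite{GJS}.
The algorithmic theory of coloring on surfaces therefore starts from a condition
under which all planar graphs are colorable, and asks whether the same condition
makes colorability testable in polynomial time on every fixed surface. The
answer has repeatedly been yes. Thomassen proved this for
$5$-coloring~\cite{Tho97} and for $3$-coloring graphs of girth at least
five~\cite{Tho03}, and Postle and Thomas~\cite{PT} developed a general theory
behind these results. The best known open case is $4$-coloring.

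The most delicate case settled so far starts from the theorem of
Gr\"otzsch~\cite{Gro} that triangle-free planar graphs are $3$-colorable. In a
series of papers beginning with~\cite{DKT1}, Dvo\v{r}\'ak, Kr\'al' and Thomas
answered a question of Gimbel and Thomassen~\cite{GT} as follows~\cite{DKT7}.

\begin{theorem}\label{dkt7}
For every surface $\Sigma$ and integer $k$, one can decide in linear time whether
a precoloring of at most $k$ vertices of a triangle-free graph drawn in $\Sigma$
extends to a $3$-coloring.
\end{theorem}

In the plane, Gr\"otzsch's theorem survives the presence of triangles if there are
few of them, or if they are far apart. The first statement was claimed by
Gr\"unbaum and proved by Aksionov~\cite{Aks}. The second was a problem of
Havel~\cite{Hav}, solved in the same series~\cite{DKT5}.

\begin{theorem}\label{aks}
Every planar graph with at most three triangles is $3$-colorable.
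\end{theorem}

\begin{theorem}\label{havel}
There is a constant $d$ such that every planar graph whose triangles are pairwise
at distance at least $d$ is $3$-colorable.
\end{theorem}

In fact, \cite{DKT5} shows that plane graphs without separating $4$-cycles
tolerate many kinds of bounded ``anomalies'', provided they are far apart. It is
natural to expect that these planar results and Theorem~\ref{dkt7} are special
cases of one algorithmic theorem for all surfaces. We show that no such theorem
exists, unless $\mathrm P=\mathrm{NP}$.

A $4$-cycle of a graph drawn in a surface is \emph{separating} if it splits the
surface into two open sets, each containing a vertex. We call the graph
\emph{$(k,d)$-sparse} if it has no separating $4$-cycle and every vertex is at
distance at most $d$ from at most $k$ triangles. Our main result is the following.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
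\item[\rm(a)] There is a constant $d$ such that every $(3,d)$-sparse graph drawn in
the sphere is $3$-colorable.
\item[\rm(b)] For every $d$ and every surface $\Sigma$ other than the sphere,
$3$-colorability of $(3,d)$-sparse graphs drawn in $\Sigma$ is NP-complete.
\item[\rm(c)] For every $d$, $3$-colorability of $(4,d)$-sparse graphs drawn in the
sphere is NP-complete, even if every ball of radius $d$ induces a $3$-colorable
subgraph.
\end{itemize}
\end{theorem}

Part (a) is a local form of Theorem~\ref{aks}. Part (c) shows that the number
three in it is best possible in a strong sense. Separating $4$-cycles have to be
excluded, because of the $4$-critical plane graphs of Thomas and Walls~\cite{TW},
whose four triangles form two far apart pairs.

The same phenomenon occurs with no triangles at all. Dvo\v{r}\'ak and
Lidick\'y~\cite{DL}, confirming a conjecture from~\cite{DKT5}, proved that in a
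triangle-free planar graph every precoloring of sufficiently distant vertices
extends to a $3$-coloring. On every other surface this question is hard, so the
bound $k$ in Theorem~\ref{dkt7} cannot be traded for a distance condition.

\begin{theorem}\label{precol}
For every $d$ and every surface $\Sigma$ other than the sphere, it is NP-complete
to decide whether a precoloring of vertices at pairwise distance at least $d$ in
a triangle-free graph drawn in $\Sigma$ extends to a $3$-coloring.
\end{theorem}

The hardness comes from the following mechanism. One crosscap or handle suffices
to force a facial hexagon to be colored $1,2,3,1,2,3$. Quadrangles carry such a
cyclic pattern arbitrarily far without loss. Three triangles, or one precolored
vertex, make the pattern longer by three. Thus a bounded piece of topology and
many distant anomalies force the colors of an arbitrarily long cycle, and that is
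enough to simulate arbitrary planar instances.

The use of winding numbers to force colorings goes back at least to
Youngs~\cite{You}. The proof of (a) follows the plan of~\cite{DKT5}: find a long
quadrangulated cylinder and cut along it. The anomalies in~\cite{DKT5} have
bounded size, and the required distance depends on that bound. Here the triangles
in a ball may be spread over any scale up to $d$, so we choose a scale separately
for each group of triangles. We also obtain the cylinder by a shorter argument.

Our results do not settle the complexity of $4$-coloring on surfaces. They show
only that colorability of all planar instances is not in itself a reason to expect
an algorithm. Also, our reduction needs three triangles in a ball, and we do not
treat $(k,d)$-sparse graphs on other surfaces for $k\le2$.

\section{Auxiliary results}

From now on a \emph{coloring} is a proper coloring by the elements of
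$\mathbb Z_3$. We need two known results. The first is due to
Aksionov~\cite{Aks}.

\begin{theorem}\label{ext}
Let $G$ be a plane graph with at most one triangle, and let $C$ be a facial cycle
of length at most four. Then every coloring of $C$ extends to $G$.
\end{theorem}

Let $Z$ be a subgraph of $G$. The graph $G$ is \emph{$Z$-critical} if $G\ne Z$
and for every proper subgraph $G'$ of $G$ containing $Z$, some coloring of $Z$
extends to $G'$ but not to $G$. The second result is a case of the main theorem
of~\cite{DKT4}; it is stated in this form in~\cite{DKT5}.

\begin{theorem}\label{corner}
There is an integer $\eta$ with the following property. Let $G$ be a plane graph,
and let $Z$ be a subgraph containing all triangles and all separating $4$-cycles
of $G$. If $G$ is $Z$-critical, then the faces of $G$ of length at least five have
total length at most $\eta|V(Z)|$.
\end{theorem}

Given a coloring $\phi$ and adjacent vertices $u,v$, let $\delta(u,v)\in\{1,-1\}$
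be congruent to $\phi(v)-\phi(u)$ modulo three. For a walk $W$, let $\delta(W)$ be
the sum of $\delta$ over its steps. Then $\delta(W)$ has the same parity as the
length of $W$, and it is divisible by three when the ends of $W$ have the same
color. Hence $\delta(W)=0$ for a $4$-cycle and for a path of length two with
equally colored ends, and $\delta(W)=\pm3$ for a $5$-cycle.

The next lemma is a variant of a result on cylindrical quadrangulations
in~\cite{DKT5}. We include a proof.

\begin{lemma}\label{tube}
Let $\ell\in\{4,5\}$, and let $H$ be a connected plane graph, possibly with
parallel edges. Let $f_1,f_2$ be faces of $H$ bounded by $\ell$-cycles $C_1,C_2$
at distance at least $16$. Assume that all other faces have even length, and that
every cycle separating $f_1$ from $f_2$ has length at least $\ell$. Orient $C_1$
and $C_2$ in the same direction around the annulus between them. Then every
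coloring $\phi$ of $C_1\cup C_2$ with $\delta(C_1)=\delta(C_2)$ extends to $H$.
\end{lemma}

\begin{proof}
Let $\omega=\delta(C_1)$, so that $|\omega|\le3\ell/5$. A closed walk that winds
$k$ times around the annulus has length at least $\ell|k|$, as one sees by
decomposing it into cycles.

Lift $H$ to the universal cover of the annulus, and let $\sigma$ be the
translation by one turn. The lifted graph is connected and bipartite, and $C_i$
lifts to a two-way infinite path $P_i$. Choose
$h:V(P_1\cup P_2)\to\mathbb Z$ congruent to $\phi$ modulo three, with
$h(v)-h(u)=\delta(u,v)$ for consecutive vertices $u,v$. Then
$h(\sigma v)=h(v)+\omega$. After adding three to $h$ on $P_2$ if necessary, the
parity of $h$ agrees with the bipartition. We show that after adding a suitable
multiple of six to $h$ on $P_2$,
\[
|h(x)-h(y)|\le\dist(x,y)\quad\text{for all }x,y\in V(P_1\cup P_2).\tag{$*$}
\]

Suppose that $y$ comes $s$ steps after $x$ on the same path $P_i$, and let
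$k=\lceil s/\ell\rceil$. Any path from $x$ to $y$, followed by $k\ell-s$ steps
along $P_i$, projects to a closed walk that winds $k$ times. Thus
$\dist(x,y)\ge s\ge|h(x)-h(y)|$.

For $x\in V(P_1)$ and $y\in V(P_2)$ put
\[
\alpha(x,y)=\dist(x,y)+h(x)-h(y),\qquad \beta(x,y)=\dist(x,y)-h(x)+h(y).
\]
We claim that $\alpha(x,y)+\beta(x',y')\ge6$ for any two such pairs. Since $\beta$
is invariant under $\sigma$, we may assume that $x'$ is within two steps of $x$
on $P_1$. For some $k$, the vertex $y'$ is within two steps of $\sigma^ky$ on
$P_2$. Let $q=\dist(x,y)+\dist(x',y')\ge32$. Some closed walk of length at most
$q+4$ winds $k$ times, and so $|\omega k|\le\frac35(q+4)$. Therefore
\[
\alpha(x,y)+\beta(x',y')\ge q-4-\tfrac35(q+4)\ge6,
\]
as claimed. Hence some multiple of six lies between $-\min\beta$ and $\min\alpha$.
Adding it to $h$ on $P_2$ gives $(*)$.

Now let $h'(v)=\min_x\,(h(x)+\dist(x,v))$, where $x$ ranges over
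$V(P_1\cup P_2)$. By $(*)$, the function $h'$ is finite and extends $h$. Its
values on adjacent vertices differ by at most one, and by parity they differ by
exactly one. Also $h'(\sigma v)=h'(v)+\omega$. Thus $h'$ modulo three descends to
the required coloring of $H$.
\end{proof}

\section{The sphere}

Let $\eta$ be as in Theorem~\ref{corner}, and let $A=2\eta+4$. For a graph $S$ let
$\rho(S)=100(A+1)|V(S)|$. A \emph{clustering} of a plane graph $G$ is a family
$\cS$ of connected subgraphs, called \emph{clusters}, with union $Z$, such that
\begin{itemize}
\item[(C1)] every triangle of $G$ is contained in a cluster, and every cluster
contains at most three triangles,
\item[(C2)] $\dist(S,S')>2\rho(S)$ for all distinct $S,S'\in\cS$, and
\item[(C3)] no $4$-cycle of $G$ has vertices of $Z$ in both of its open sides.
\end{itemize}
Theorem~\ref{main}(a) will be deduced from the following statement, which is
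better suited to induction.

\begin{theorem}\label{clustered}
Every plane graph that has a clustering is $3$-colorable.
\end{theorem}

\begin{proof}
Choose a counterexample $G$ with a clustering $\cS$ so that $|\cS|$ is minimum
and, subject to that, $|V(G)|+|E(G)|$ is minimum. Then $G$ is connected, and
$|\cS|\ge2$ by Theorem~\ref{aks}. A vertex is \emph{irregular} if it is incident
with a face of length other than four.

\claim{1}{There are at most $(\eta+1)|V(Z)|$ irregular vertices.}

To prove (1), note first that every proper subgraph of $G$ containing $Z$ is
colorable by minimality, and that $Z$ is colorable by Theorem~\ref{aks}. So $G$ is
$Z$-critical.

Suppose that $G$ has a separating $4$-cycle. By (C3), one of its sides $\Delta$
contains no vertex of $Z$. Delete the vertices in $\Delta$ and color the rest.
The remaining graph has one or two faces in $\Delta$, each of length at most four.
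No triangle uses a deleted vertex, so Theorem~\ref{ext} extends the coloring into
these faces, a contradiction.

Thus Theorem~\ref{corner} applies. Since the vertices of triangular faces belong
to $Z$, this proves~(1).
\medskip

Let $S_0$ be a cluster with the fewest vertices. We may assume that a vertex of
$S_0$ is incident with the outer face. For a cluster $S\ne S_0$ and
$0\le i\le\rho(S)$, let $B_i(S)$ be the subgraph induced by the vertices at
distance at most $i$ from $S$. Let $D_i(S)$ be the union of $B_i(S)$ and its
bounded faces, and let $D(S)=D_{\rho(S)}(S)$. For a vertex $v\in D(S)$, the
\emph{level} of $v$ with respect to $S$ is the least $i$ such that $v\in D_i(S)$.

\claim{2}{There are a cluster $S\ne S_0$ and an integer $j$ with
$1\le j\le\rho(S)-99$ such that no irregular vertex and no vertex of $Z$ has its
level with respect to $S$ in $\{j,\ldots,j+99\}$.}

To prove (2), observe that by (C2) the connected graphs $B_{\rho(S)}(S)$ are
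disjoint from each other and from $S_0$. So any two sets $D(S)$ are disjoint or
nested, and $S_0$ meets none of them. The \emph{items} of $S$ are the maximal sets
$D(S')$ properly contained in $D(S)$, together with the irregular vertices of
$D(S)$ that lie in none of these sets. Nothing is an item of two clusters. By (1)
the total number of items is at most
\[
(\eta+2)|V(Z)|\le A\sum_{S\ne S_0}|V(S)|.
\]
Hence some $S\ne S_0$ has at most $A|V(S)|$ items.

An item $D(S')$ lies in a single face of each $B_i(S)$, and so all its vertices
have the same level. The vertices of $S$ have level zero. Therefore irregular
vertices and vertices of $Z$ occupy at most $A|V(S)|$ positive levels. The levels
$1,\ldots,\rho(S)$ split into $(A+1)|V(S)|$ intervals of length $100$, and one of
these intervals is unoccupied. This proves~(2).
\medskip

Fix $S$ and $j$ as in (2), and write $B_i$, $D_i$ and $\rho$ for $B_i(S)$,
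$D_i(S)$ and $\rho(S)$.

\claim{3}{There are pairwise disjoint cycles $Y_1,\ldots,Y_{49}$, with
$Y_m\subseteq B_{j+2m}$, such that $D_j$ lies inside $Y_1$ and each $Y_m$ lies
inside the next. The closed annulus between $Y_1$ and $Y_{49}$ contains no vertex
of $Z$, and all faces in it have length four.}

To prove (3), let $j\le i\le j+96$, and let $f$ be a face of $G$ that is incident
with a vertex of $D_i$ but is not contained in $D_i$. Some vertex incident with
$f$ lies outside $D_i$. Otherwise $f$ would be the unbounded face of the induced
subgraph $B_i$, and hence the outer face of $G$, which is incident with $S_0$. So
the boundary of $f$ has an edge with just one end $u$ in $D_i$. The vertex $u$
belongs to $B_i$ and has level exactly $i$. By (2), $f$ has length four, and
consequently $f\subseteq D_{i+2}$.

It follows that $D_i$ is contained in the interior of $D_{i+2}$. The component of
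this interior that contains $D_i$ is an open disk bounded by a cycle of $B_{i+2}$.
Taking $i=j,j+2,\ldots,j+96$ gives the cycles $Y_m$. All vertices of the annulus
have their levels in $\{j+1,\ldots,j+98\}$, so (3) follows from (2).
\medskip

We call the annulus of (3) the \emph{sleeve}. A closed walk in the sleeve is
\emph{essential} if it winds around $S$ an odd number of times. Let $\ell=4$ if
$Y_1$ has even length, and let $\ell=5$ otherwise. All faces of the sleeve are
even. Hence inessential closed walks have even length, and the length of an
essential one has the parity of $\ell$. As the sleeve contains no triangle,
essential closed walks have length at least $\ell$. The two \emph{bands} are the
set of faces incident with $Y_8$ and the set of faces incident with $Y_{42}$. A
walk \emph{meets} a band if it contains a vertex incident with one of its faces.

\claim{4}{By contracting diagonals drawn in some faces of the bands, at most one
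in each face, we can obtain a plane graph $G'$ in which every essential closed
walk has length at least $\ell$ and each band is met by an essential
$\ell$-cycle.}

To prove (4), we treat the bands one after the other. Consider the band of the
cycle $Y\in\{Y_8,Y_{42}\}$. We allow walks to use the diagonals of its faces, which
count as having length zero. This does not affect the parity statements above.

Two consecutive edges $uv,vw$ of $Y$ can be replaced by a sequence of diagonals
going around $v$ from $u$ to $w$. So there is an essential closed walk $W$ of
length at most one. Choose $W$ with as few diagonals as possible. Suppose that $W$
uses both diagonals of some face, and let $x$ and $y$ be the vertices at which it
enters them. The edge $xy$ splits $W$ into two closed walks, each of positive
length and each containing a diagonal. Their total length is at most three. Thus
one of them has length one and is therefore essential, contrary to the choice of
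$W$. Hence the diagonals of $W$ can be drawn without crossings.

Contract these diagonals one at a time, skipping any whose ends have already been
identified. Stop as soon as an essential closed walk of length at most $\ell$
meets the band; this may happen before any contraction. The existence of $W$
guarantees that we stop.

Before each contraction, every essential closed walk that meets the band has
length at least $\ell+2$, by parity. An essential cycle that uses the new diagonal
becomes such a walk when the diagonal is replaced by two edges. So no essential
cycle of length less than $\ell$ is ever created. The walk at which we stop is
consequently an $\ell$-cycle. This proves~(4).
\medskip

Let $C_1$ and $C_2$ be the cycles given by (4) for the bands of $Y_8$ and
$Y_{42}$, respectively. A closed walk of length at most five that meets a band
lies between $Y_5$ and $Y_{11}$, or between $Y_{39}$ and $Y_{45}$. In particular,
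it stays in the sleeve, and $C_1$ and $C_2$ are at distance at least $28$. An odd
closed walk in the sleeve is essential, so $G'$ has no loop and no triangle
through an identified vertex.

Let $G_1$ be the part of $G'$ on and inside $C_1$, and let $G_2$ be the part on
and outside $C_2$. In both we keep one edge from each class of parallel edges.

\claim{5}{For $i=1,2$, the clusters contained in $G_i$ form a clustering of $G_i$.}

To prove (5), note that (C1) holds because there are no new triangles.

For (C3), it suffices to consider a $4$-cycle through an identified vertex. Such a
cycle lies in the sleeve. If it is inessential, then it bounds a disk in the
sleeve. If it is essential, then all clusters of $G_i$ are on the same side of it.

For (C2), it suffices to consider a path between two clusters $S',S''$ of $G_i$
that contains an identified vertex. Its initial and final segments are paths of
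$G$ ending in the bands. All vertices of the bands lie outside $D_j$ and are at
distance at most $\rho$ from $S$. The distances below are measured in $G$. If
$S\notin\{S',S''\}$, then the path has length at least
\[
(\dist(S',S)-\rho)+(\dist(S'',S)-\rho)>\dist(S',S)>2\rho(S'),
\]
and symmetrically its length exceeds $2\rho(S'')$. If $S'=S$, then $i=1$ and
$S''\subseteq D_j$. The initial segment has length more than $j$. The final segment
passes through $B_j$, and so it has length at least $\dist(S,S'')-j$. Hence the
path has length at least $\dist(S,S'')$. This proves~(5).
\medskip

The graph $G_1$ does not contain $S_0$, and $G_2$ does not contain $S$. By (5) and
the minimality of $|\cS|$, both graphs are colorable. If $\ell=4$, then
$\delta(C_1)=\delta(C_2)=0$. If $\ell=5$, then both values are $\pm3$, and we make
them equal by negating the coloring of $G_2$ if necessary. By Lemma~\ref{tube},
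the two colorings extend to the part of $G'$ between $C_1$ and $C_2$. So $G'$ is
colorable. Since $G'$ was obtained from $G$ by identifying vertices, $G$ is
colorable as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $G$ be a plane graph with no separating $4$-cycle, and start with the family
of its triangles. While two members $S,S'$ satisfy $\dist(S,S')\le2\rho(S)$,
replace them by the union of $S$, $S'$ and a shortest path between them. A member
built from at most six of the original triangles has at most $d$ vertices, for an
absolute constant $d$.

Suppose that $G$ is $(3,d)$-sparse. The first member built from more than three
triangles would be built from at most six, and each of its vertices would be at
distance at most $d$ from four triangles. So no such member arises. The final
family is therefore a clustering, and Theorem~\ref{clustered} applies.
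\end{proof}

\section{The other surfaces}

Parts (b) and (c) of Theorem~\ref{main} and Theorem~\ref{precol} are proved by one
reduction. The surface enters only through the following graph, which has at most
eleven vertices.

\begin{lemma}\label{seed}
In every surface $\Sigma$ one can draw a $3$-colorable graph $M$ with no
separating $4$-cycle and with the following properties. Some face of $M$ is an
open disk bounded by a $6$-cycle $H$, some vertex of $H$ has degree two, and
$\delta(H)=\pm6$ in every coloring of $M$. The graph $M$ has four triangles if
$\Sigma$ is the sphere, and none otherwise.
\end{lemma}

\begin{proof}
In the sphere, take a hexagon $v_0\ldots v_5$, and draw the triangle $v_1v_3v_5$
on one side of it.

Otherwise, let $M$ be the Gr\"otzsch graph with one spoke deleted. Its vertices
are $w$, $a_i$ and $b_i$ for $i\in\mathbb Z_5$. Its edges are $a_ia_{i+1}$ and
$a_ib_{i\pm1}$ for all $i$, and $wb_i$ for $i\ne0$. Let $H=b_0a_1b_2wb_3a_4$. The
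graph is triangle-free, and $b_0$ has degree two. A coloring is obtained by giving
$a_0,\ldots,a_4$ the colors $0,1,2,1,2$, giving $b_0,\ldots,b_4$ the colors
$0,1,2,1,2$, and giving $w$ the color $0$.

The $4$-cycles of $M$ are $R_i=a_{i-1}a_ia_{i+1}b_i$ for all $i$, and
$Q_i=wb_{i-1}a_ib_{i+1}$ for $i=0,2,3$. With the orientations as written, the sum
of $H$ and these eight cycles is twice the cycle $a_0a_1a_2a_3a_4$. Hence
$\delta(H)=2\delta(a_0a_1a_2a_3a_4)=\pm6$ in every coloring.

These nine cycles bound the faces of a drawing of $M$ in the projective plane. To
draw $M$ in the torus, delete the edges $a_1a_2$, $a_2a_3$ and $a_3a_4$. What
remains has a drawing in the sphere with faces bounded by
\[
H,\quad R_0,\quad Q_0,\quad Q_2,\quad Q_3,\quad a_0a_1b_2a_3b_4,\quad
a_0b_1a_2b_3a_4.
\]
Join the last two faces by a handle, and draw the path $a_1a_2a_3a_4$ on it. The
cycles $R_1$ and $R_4$ traverse the handle once, so they do not separate the
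torus. Each of $R_2$ and $R_3$ either goes around the handle or bounds a disk
containing no vertex. Thus there is no separating $4$-cycle.

Every remaining surface is obtained from one of these two by adding handles or
crosscaps, and we add them inside the face bounded by $Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b),(c) and Theorem~\ref{precol}]
The problems clearly belong to NP. Let $\Gamma$ be a connected plane graph with at
least one edge. We construct a graph $G$ in $\Sigma$ that is colorable if and only
if $\Gamma$ is, which suffices by~\cite{GJS}.

A \emph{gem} consists of a path on four vertices and a fifth vertex adjacent to
all four; it contains three triangles. The construction has two versions. In the
\emph{gem version}, used for Theorem~\ref{main}, the \emph{anomalies} are gems. In
the \emph{precolored version}, used for Theorem~\ref{precol}, they are precolored
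vertices, and all colorings are required to respect the precoloring. Let $D=2d+1$,
and let $N\ge6$ be a multiple of three, to be chosen below.

\medskip\noindent\textbf{A long cycle with forced colors.}
We build a graph by adding vertices inside one face. We maintain a coloring
$\psi$, an oriented cycle called the \emph{front}, and a vertex $y$ of the front
called the \emph{head}. The front has length at least six and bounds an open disk
face, $\psi$ increases by one along each of its edges, and $y$ has degree two.
Initially the graph is $M$ from Lemma~\ref{seed}, the front is $H$, and $\psi$ is
a coloring with $\delta(H)=6$. Let $x$ and $z$ be the two vertices that follow $y$
on the front. We use two operations.

A \emph{step} adds a vertex $x'$ adjacent to $y$ and $z$, with $\psi(x')=\psi(x)$.
The vertex $x'$ replaces $x$ on the front and becomes the head. The only neighbor
of $y$ other than $x$ has the same color as $z$. So a step creates no triangle,
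and the only new $4$-cycle is the face boundary $yxzx'$. A \emph{turn} consists of
as many consecutive steps as the front has vertices, and it replaces every vertex
of the front. A vertex added in a turn is joined only to vertices of that turn and
of the front preceding it. Hence after $D$ turns the front is at distance at least
$D$ from everything built before those turns.

A \emph{boost} replaces the edge $yx$ of the front by a path $yapbx$ through three
new vertices. The edge $yx$ stays in the graph, and $b$ becomes the head. Since
$4\equiv1\pmod3$, we can extend $\psi$ so that it increases by one along the new
path. In the gem version we also add the edges $py$ and $px$, which creates a gem
with three facial triangles. In the precolored version we instead precolor $p$ by
$\psi(p)$. A boost makes the front longer by three. When it follows a step, it
creates no cycle of length at most four other than those in the gem.

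In the precolored version we begin by performing $D$ turns and precoloring a
vertex of the front according to $\psi$. We do this twice, choosing two vertices of
different colors. Then, in both versions, we alternate $D$ turns with one boost
until the front has length $N$. We finish with $D$ more turns.

\claim{6}{On $H$ and on all vertices added so far, every coloring agrees with
$\psi$ up to a permutation of the colors. In the precolored version the
permutation is the identity.}

To prove (6), note that it holds on $H$ by Lemma~\ref{seed}. The vertex added in a
step has two neighbors of different colors, so its color is determined. In the
precolored version, the first two precolored vertices fix the permutation before
any boost occurs. In a boost, the color of $p$ is determined by its precoloring or
by its neighbors $y$ and $x$. The colors of $a$ and $b$ are then determined as
well. This proves~(6).
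\medskip

Write the final front as $t_0t_1\ldots t_{N-1}$, where $\psi(t_i)\equiv i\pmod3$.

\medskip\noindent\textbf{Rows and wires.}
Replace every edge of $\Gamma$ by three parallel edges labeled $0,1,2$, and draw
the resulting plane multigraph $\Gamma'$ in the disk bounded by the front. Every
edge of $\Gamma'$ is incident with two distinct faces. Let $f_0$ be the face
containing the front, and choose a spanning tree of the dual of $\Gamma'$ rooted
at $f_0$. For a face $f\ne f_0$, let $e(f)$ be the edge of $\Gamma'$ dual to the
tree edge that joins $f$ to its parent. Assign to every edge $e$ an incident face
$s(e)$, in such a way that $s(e(f))$ is the parent of $f$.

Every face $f$ receives a \emph{row}, which is a path
$t^f_{p_f}t^f_{p_f+1}\ldots t^f_{q_f}$. The row of $f_0$ is $t_0\ldots t_{N-1}$,
and the other rows consist of new vertices. Every edge $e$ is subdivided by the
vertices of a \emph{wire}, which is a path $m^e_{i_e}m^e_{i_e+1}\ldots m^e_{j_e}$.
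We add the edges
\[
m^e_i\,t^{s(e)}_i\quad(i_e\le i\le j_e)\qquad\text{and}\qquad
t^f_i\,m^{e(f)}_i\quad(f\ne f_0,\ p_f\le i\le q_f).
\]

The directions of the wires and the index ranges are chosen starting from the
root, so that these edges can be drawn without crossings. For $f\ne f_0$, draw the
row of $f$ inside $f$, alongside the wire of $e(f)$, with $[p_f,q_f]$ in the
interior of $[i_{e(f)},j_{e(f)}]$. Walk around the boundary of $f$, starting at
the end of $e(f)$ where its wire begins and moving away from $e(f)$. For $f=f_0$,
walk around $\Gamma'$ in the direction of the front. Direct the wires of the edges
$e$ with $s(e)=f$ along this walk. In the order in which they are met, give them
disjoint intervals $[i_e,j_e]$ in the interior of $[p_f,q_f]$.

These rules linearly order all the numbers $i_e,j_e,p_f,q_f$, starting with
$p_{f_0}=0$ and ending with $q_{f_0}=N-1$. Choose their values so that consecutive
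ones differ by between $D+5$ and $D+7$, the number $N$ is divisible by three, and
\[
i_e\equiv c-1,\quad j_e\equiv c+1\pmod3\qquad\text{whenever $e$ has label $c$.}
\]
Then $N=O(D|E(\Gamma)|)$, and the whole graph has $O(DN^2)$ vertices.

Finally, for every $f\ne f_0$ and each $k\in\{p_f,q_f\}$ we add an anomaly. Let
$e=e(f)$ and $t=t^{s(e)}_k$. In the precolored version, we precolor $t^f_k$ by $k$.
In the gem version, we replace the vertex $m^e_k$ of the wire by a path
$m^-m^0m^+$, directed as the wire, and join all three vertices to $t$. We join
$t^f_k$ to $m^0$ and $m^+$ if $k=p_f$, and to $m^-$ and $m^0$ if $k=q_f$. These five
vertices form a gem with facial triangles. The gem forces $m^-$ and $m^+$ to have
the same color, and it forces $t^f_k$ to have the color of $t$. Thus $m^-$ and
$m^+$ together play the role of $m^e_k$. This completes the construction of $G$.

\claim{7}{Up to a permutation of the colors, every coloring of $G$ gives $t^f_i$
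the color $i$, for all $f$ and $i$.}

To prove (7), we proceed down the tree. For $f_0$ the statement follows from~(6).
Let $f\ne f_0$, and suppose that the statement holds for its parent $f'$. Let $P$
be the row of $f$, and let $P'$ be the part of the row of $f'$ with the same
indices. For $k\in\{p_f,q_f\}$ the anomaly forces $t^f_k$ and $t^{f'}_k$ to have
the same color. So $\delta=0$ on a path of length two that joins them through the
wire. The paths $P$ and $P'$ and two such connecting paths bound a disk all of
whose faces have length four. Therefore $\delta(P)=\delta(P')=q_f-p_f$. The path
$P$ has exactly $q_f-p_f$ edges, and so the color increases by one along each of
them. This proves~(7).

\claim{8}{Suppose that the rows are colored as in {\rm(7)}, and let $e$ be an edge
of $\Gamma'$ with label $c$. A coloring of the two ends of $e$ extends to the wire
of $e$ if and only if they are not both colored $c$.}

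To prove (8), let $u$ be the end of $e$ adjacent to $m^e_{i_e}$, and let $v$ be
the other end. The rows leave each vertex $m^e_i$ two colors, the \emph{high}
color $i+1$ and the \emph{low} color $i-1$. The only restriction along the wire is
that a low vertex cannot be followed by a high one. The color $c$ is the high color
of the first vertex and the low color of the last.

If $u$ has color $c$, then the first vertex is low, and so the whole wire is low.
This is a proper coloring exactly when $v$ does not have color $c$. If $u$ does not
have color $c$, then we make all vertices except the last one high. For the last
vertex we choose one of its two colors that differs from the color of $v$. This
proves~(8).
\medskip

By (7) and (8), a coloring of $G$ restricts to a coloring of $\Gamma$. Conversely,
a coloring of $\Gamma$ extends to $G$: use $\psi$, color the rows as in (7), and
apply~(8). It remains to check that $G$ belongs to the required class.

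\claim{9}{Distinct anomalies are at distance at least $D$ from each other and from
$M$. Distinct vertices of $\Gamma$ are at distance at least $D$.}

To prove (9), note that the anomalies created before the final front are separated
by $D$ turns from one another, from $M$ and from that front. The \emph{position}
of a vertex of a row or wire is its index; the vertices $m^-,m^0,m^+$ inherit the
index of the vertex they replace. A vertex of the last $D$ turns receives the
position of the vertex of the final front that eventually replaces it. Along every
edge between vertices that have positions, the position changes by at most one
modulo $N$. The remaining anomalies and the ends of the wires have positions that
pairwise differ by at least $D+5$ modulo $N$. The vertices of $\Gamma$ are adjacent
only to ends of wires, and each such end has only one neighbor in $\Gamma$. This
proves~(9).

\claim{10}{Every triangle of $G$ is contained in $M$ or in an anomaly, and $G$ has
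no separating $4$-cycle.}

To prove (10), recall that we have already listed the cycles of length at most
four created by steps and boosts. The $4$-cycles of $M$ remain non-separating,
since everything is added inside the face bounded by $H$. By the argument for (9),
no cycle of length at most four contains a vertex of $\Gamma$.

Apart from the gems, the rows and wires form a subgraph of the square grid, with
position as the horizontal coordinate. Thus a cycle of length at most four through
a vertex of a wire either lies in a gem or bounds a face of length four between a
wire and a row. Each $4$-cycle in a gem bounds the union of two triangular faces.
None of these cycles is separating, and (10) follows.
\medskip

In the precolored version, with $\Sigma$ not the sphere, $G$ is triangle-free and
its precolored vertices are at distance at least $D$. This proves
Theorem~\ref{precol}.

In the gem version, (9) and (10) show that $G$ is $(3,d)$-sparse if $\Sigma$ is not
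the sphere, and $(4,d)$-sparse if it is. Moreover, by (9) a ball of radius $d$
contains at most one vertex of $\Gamma$. By (8), the graph obtained from $G$ by
deleting all other vertices of $\Gamma$ is colorable. Hence every such ball induces
a colorable subgraph. This proves parts (b) and (c) of Theorem~\ref{main}.
\end{proof}

\end{document}
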